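\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\law}{\operatorname{law}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Stopped Subordinators and the Classification of Limit Processes\\ for Rare Events in Infinite Ergodic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
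\maketitle

\begin{abstract}
We determine all limit laws and all limit processes of return and hitting times to rare events lying in a uniform set of a pointwise dual ergodic system. If the normalizing sequence varies regularly with index $\alpha\in(0,1]$, the limit return laws are exactly the laws of an $\alpha$-stable subordinator at a stopping time of mean at most one. A stationary sequence is a limit of successive return times exactly when each term, conditioned on the later ones, has the law of the stopped subordinator, with an overall mean stopping time at most one. Every such sequence occurs in every such system. The stopping time is the limit of the return time of the induced map, which gives an inducing theorem in infinite measure. The results extend to $\alpha=0$ and to systems without regular variation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $T$ be a conservative ergodic transformation of a space $X$ preserving a $\sigma$-finite measure $\mu$, and let $(B_n)$ be a sequence of rare events, that is, of sets with $0<\mu(B_n)\to0$. The times $r^{(1)}_{B_n}<r^{(2)}_{B_n}<\cdots$ at which an orbit visits $B_n$ form, after rescaling, the rare event point process (REPP)
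\[
N^\gamma_{B_n}=\sum_{k\ge1}\delta_{\gamma(\mu(B_n))\,r^{(k)}_{B_n}} .
\]
One speaks of the return REPP if the orbit starts in $B_n$, and of the hitting REPP if its initial law is a fixed probability $P\ll\mu$. Most of the literature computes the limit for particular systems and targets. We ask which limits are possible.

When $\mu$ is a probability, $\gamma$ is the identity and the general theory rests on three results. The first is a duality: the hitting and return limits determine each other \cite{HLV05,Zwe16}. The second is a classification. In any aperiodic ergodic system, the limit return laws are the laws of mean at most one (Lacroix \cite{Lac02}), the limit hitting laws are those with a concave distribution function $F(t)\le t$ (Kupsa and Lacroix \cite{KL05}), and the limits of the gaps between returns are the nonnegative stationary sequences of mean at most one (Zweim\"uller \cite{Zwe16}). The third is the inducing theorem: a system and its first return map have the same limits \cite{BSTV03,HWZ14}.

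When $\mu$ is infinite, no function $\gamma$ suits all targets \cite[Theorem 2.1]{RZ20}. The established framework is that of targets inside a uniform set $Y$ of a pointwise dual ergodic system, with a normalizing sequence that varies regularly with index $\alpha$. It includes interval maps with neutral fixed points and null recurrent Markov shifts. In this framework the duality was proved by Rechberger and Zweim\"uller \cite{RZ20} for the first visit, and by Bansard-Tresse \cite{BT24} for the whole process when $\alpha>0$. Several limits have been found: Mittag-Leffler laws and the fractional Poisson process at typical points \cite{PSZ17,BT24,PS24}, their compound versions at periodic points \cite{RZ20,BT24}, and other renewal processes at the preimages of a neutral fixed point \cite{BT24}. The work closest to a classification is \cite{BT25}. It describes the limits for cylinders shrinking to a point of a null recurrent Markov shift, and obtains each of them in a shift built for that purpose. To our knowledge, neither the classification for general targets nor the inducing theorem has had a counterpart in infinite measure.

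We prove both. Here are informal statements, for $0<\alpha\le1$. Let $D$ be the stable subordinator with $\E[e^{-sD(\ell)}]=\exp(-\ell s^\alpha/\Gamma(1+\alpha))$. Stopping times may be randomized.

\medskip
\noindent\textbf{Theorem A} (Laws; see Theorem \ref{thm:laws}). \textit{A probability $\nu$ is the limit return law of some sequence of rare events in $Y$ if and only if
\[
F_\nu(t)=\alpha\int_0^t\nu((x,\infty])\,(t-x)^{\alpha-1}\,\dd x
\]
is nondecreasing and bounded by $1$. Equivalently, $\nu$ is the law of $D(\tau)$ for a stopping time $\tau$ with $\E[\tau]\le1$. These functions $F_\nu$ are exactly the distribution functions of the limit hitting laws.}

\medskip
For processes there is a constraint that has no analogue in finite measure.

\medskip
\noindent\textbf{Theorem B} (Processes; see Theorem \ref{thm:main}). \textit{A sequence $(W_k)_{k\ge1}$ is a limit of the rescaled gaps between returns to rare events in $Y$ if and only if it is stationary and, given $(W_2,W_3,\dots)$, the variable $W_1$ has the law of $D$ at a stopping time, whose mean averaged over the conditioning is at most $1$. Each such sequence occurs in every system, in every uniform set, and for any prescribed measures $\mu(B_n)\to0$.}

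\medskip
Thus the class of limits depends on the system only through $\alpha$. For $\alpha=1$ we have $D(\ell)=\ell$, and the classes are those of the finite measure theory. For $\alpha<1$ the class of limit processes is not invariant under time reversal. The next result identifies the stopping time.

\medskip
\noindent\textbf{Theorem C} (Inducing; see Theorem \ref{thm:inducing}). \textit{The joint limits of the rescaled return times to $B_n$ under $T$ and under the first return map $T_Y$ are exactly the pairs $(D(\tau),\tau)$, where $\tau$ is a stopping time with $\E[\tau]\le1$.}

\medskip
In particular, inducing preserves all limits when $\alpha=1$, and it always preserves the extremal index. For $\alpha<1$, a Poisson limit for $T_Y$ is neither necessary nor sufficient for a fractional Poisson limit for $T$. Finally, the assumption on the normalizing sequence can be removed.

\medskip
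\noindent\textbf{Theorem D} (See Definition \ref{def:scale} and Theorem \ref{thm:noRV}). \textit{Theorems B and C hold for $\alpha=0$, with the nonlinear normalization of \cite{RZ20} and an extremal process in place of $D$. Without regular variation, they hold with some subordinator in place of $D$ on every linear time scale on which one sequence of rare events in $Y$ has nontrivial return and hitting limits.}

\medskip
The reason for these results is seen by running time backwards. Given the present state in a uniform set, the past of the orbit looks, on large scales, like a fresh copy of $D$. The present state also determines the whole future and decides membership in $B_n$. So the previous visit to $B_n$ is a stopping time, even after conditioning on all later visits.

The necessity of the condition on $F_\nu$ in Theorem A is contained in the duality of \cite{RZ20}, and the necessity in Theorem B can be extracted from the equation in \cite{BT24}. We derive both, with their extensions, from one identity in the spirit of Aaronson's asymptotic renewal equation \cite[\S3.8]{Aar97}. The main work is the converse. We first select visits to $Y$ by tossing coins, which produces a fractional Poisson process of high intensity. We then thin this process backwards in time, by a form of the filling scheme of Chacon--Ornstein and Rost \cite{CO60,Ros71a}. The coins are removed by the random labelling argument of Ab\'ert and Weiss \cite{AW13}. Rost's embedding theorem \cite{Ros71b} translates our analytic conditions into stopping times.

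Section \ref{sec:statements} contains the precise statements. Section \ref{sec:necessity} proves the constraints on the limits, Section \ref{sec:construction} constructs the targets, and Section \ref{sec:consequences} deduces the remaining results. Section \ref{sec:perspective} discusses what is left open.

\section{Statement of results}\label{sec:statements}

\subsection{Preliminaries}

Throughout, $(X,\mu)$ is a standard $\sigma$-finite measure space with $\mu(X)=\infty$, and $T$ is a conservative ergodic measure preserving transformation (CEMPT). Its transfer operator is defined by $\int \widehat Tu\cdot v\,\dd\mu=\int u\cdot v\circ T\,\dd\mu$. The measure $\mu$ has no atoms and almost no point is periodic (see Appendix \ref{app}). If $0<\mu(B)<\infty$, we put
\[
\mu_B=\mu(\cdot\cap B)/\mu(B),\qquad r_B(x)=\min\{j\ge1: T^jx\in B\},\qquad T_Bx=T^{r_B(x)}x .
\]
The last two are defined almost everywhere on $X$, and $T_B$ preserves $\mu_B$.

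\begin{defn}[Uniform set]
A set $Y$ with $0<\mu(Y)<\infty$ is \emph{uniform} if, for some probability density $f$ and some positive sequence $(a(n))$,
\[
\frac1{a(n)}\sum_{j=0}^{n-1}\widehat T^jf\longrightarrow1\quad\text{in }L^\infty(\mu_Y).
\]
\end{defn}

Uniform sets exist exactly when $T$ is pointwise dual ergodic, and $a$ is then its normalizing sequence \cite[\S3.7]{Aar97}. \emph{We fix $Y$, $f$ and $a$ for the rest of the paper.} Since $a(n)$ is equivalent to an unbounded nondecreasing sequence, we may take $a$ to be an increasing homeomorphism of $[0,\infty)$. Let $b$ be its inverse, and put
\[
\gamma(\varepsilon)=\frac1{b(1/\varepsilon)},\qquad A(z)=(1-z)\sum_{m\ge0}z^ma(m+1)\quad(0<z<1).
\]
We write $a\in\RV(\alpha)$ if $a$ varies regularly with index $\alpha\in[0,1]$. In that case Karamata's theorem \cite[\S1.7]{BGT} gives
\begin{equation}\label{eq:karamata}
A(z)\sim\Gamma(1+\alpha)\,a\big(1/(1-z)\big)\qquad(z\uparrow1).
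\end{equation}

\begin{defn}[Scale and clock]\label{def:scale}
A \emph{scale} consists of positive numbers $\varepsilon_n\to0$ and functions $h_n$ of one of the two following types. It comes with an exponent $\Lambda$, a process $(D(\ell))_{\ell\ge0}$ called the \emph{clock}, and an operation $\oplus$ on $[0,\infty]$.
\begin{itemize}
\item \emph{Linear scale.} Here $h_n(k)=k/t_n$ with $t_n\to\infty$, and
\begin{equation}\label{eq:scale}
\varepsilon_nA(e^{-s/t_n})\longrightarrow 1/\Lambda(s)\qquad\text{for all }s>0,
\end{equation}
where $\E[e^{-sD(\ell)}]=e^{-\ell\Lambda(s)}$ for a nonzero subordinator $D$ without killing. The operation $\oplus$ is addition.
\item \emph{Distorted scale.} Here $a\in\RV(0)$, $h_n(k)=\varepsilon_na(k)$ and $\Lambda(s)=s$. The clock is the extremal process with $\PP(D(\ell)\le x)=e^{-\ell/x}$, that is, the running maximum of a Poisson process of intensity $\dd\ell\,x^{-2}\dd x$ on $(0,\infty)^2$. The operation $\oplus$ is the maximum.
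\end{itemize}
\end{defn}

If $a\in\RV(\alpha)$, every sequence $\varepsilon_n\to0$ has a \emph{canonical scale}. For $\alpha=0$ it is the distorted one. For $\alpha>0$ it is $h_n(k)=\gamma(\varepsilon_n)k$, which by \eqref{eq:karamata} is a linear scale with $\Lambda(s)=s^\alpha/\Gamma(1+\alpha)$.

For $B\subset Y$, let $r^Y_B(x)$ be the number of $j\in[1,r_B(x)]$ with $T^jx\in Y$. On $Y$ this is the hitting time of $B$ under $T_Y$. We treat two processes at once.

\begin{defn}[Gap processes]
Given a scale, put $p_n=\varepsilon_n/\mu(Y)$. The \emph{gap process} of $B\subset Y$ is $Z_n^B=(Z^B_{n,k})_{k\ge1}$, where $Z^B_{n,k}=Z^B_{n,1}\circ T_B^{k-1}$ and
\begin{align*}
Z^B_{n,1}&=h_n(r_B)\in S:=[0,\infty)&&\text{in the \emph{plain} case,}\\
Z^B_{n,1}&=\big(h_n(r_B),\,p_nr^Y_B\big)\in S:=[0,\infty)^2&&\text{in the \emph{joint} case.}
\end{align*}
\end{defn}

Statements that do not specify the case apply to both. We let $\Sb$ be $[0,\infty]$ or $[0,\infty]^2$, and convergence in law takes place in the compact space $\Sb^{\N}$. In the joint case, $\oplus$ acts on the second coordinate by addition. On a canonical scale with $\alpha>0$ and $\mu(B_n)=\varepsilon_n$, the points of $N^\gamma_{B_n}$ are the partial sums of the plain gap process.

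\subsection{The classification of limits}

\subsubsection{Admissible sequences}

Put $\mathbf D(\ell)=D(\ell)$ in the plain case and $\mathbf D(\ell)=(D(\ell),\ell)$ in the joint case. The potential of the clock is the locally finite measure
\[
V=\int_0^\infty\PP(\mathbf D(\ell)\in\cdot\,)\,\dd\ell
\]
on $S$. In the plain case on a canonical scale, $V[0,t]=t^\alpha$ if $\alpha>0$, and $V[0,t]=t$ if $\alpha=0$. We write $*$ for convolution with respect to $\oplus$.

\begin{defn}[Swept law]
A probability $\nu$ on $S$ is \emph{swept} if $\nu*V\le V$. Its \emph{cost} $c(\nu)\in[0,\infty]$ is the total mass of the measure $V-\nu*V$.
\end{defn}

Rost's theorem \cite{Ros71b} states the following. Consider a transient standard Markov process with potential kernel $U$ and initial law $m$, with $mU$ $\sigma$-finite. A probability $\nu$ is the law of the process at some randomized stopping time if and only if $\nu U\le mU$. We apply it to the Feller process $z\oplus\mathbf D(\ell)$ started at $z=0$, for which $\nu U=\nu*V$:
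\begin{equation}\label{eq:rost}
\nu\text{ is swept}\iff\nu=\law(\mathbf D(\tau))\text{ for a finite randomized stopping time }\tau .
\end{equation}
By the strong Markov property, $V-\nu*V$ is then the mean occupation measure of $\mathbf D$ on $[0,\tau)$. Hence $c(\nu)=\E[\tau]$.

\begin{defn}[Admissible sequence]
Let $Z=(Z_k)_{k\ge1}$ be a stationary sequence with values in $S$, and let $\nu_Z$ be the conditional law of $Z_1$ given $(Z_2,Z_3,\dots)$. We call $Z$ \emph{admissible} if $\nu_Z$ is almost surely swept and $\E[c(\nu_Z)]\le1$. We then define a measure $H_Z$ on $S\times\Sb^\N$, of mass $\E[c(\nu_Z)]$, by
\[
H_Z(E\times E')=\E\big[(V-\nu_Z*V)(E)\,\one_{E'}(Z_2,Z_3,\dots)\big].
\]
\end{defn}

\subsubsection{Limit processes and limit laws}

\begin{thm}\label{thm:main}
Fix a scale, and let $Z$ be a random element of $\Sb^\N$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are sets $B_n\subset Y$, with $\mu(B_n)=\varepsilon_n$ for large $n$, such that $Z_n^{B_n}$ converges in law to $Z$ under $\mu_{B_n}$.
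\item[(b)] $Z$ is admissible.
\end{enumerate}
\end{thm}

A subsequence of a scale is a scale, so the theorem also describes all subsequential limits. The hitting limits are given by the next result.

\begin{thm}\label{thm:hitting}
Fix a scale, sets $B_n\subset Y$ with $\mu(B_n)=\varepsilon_n$, and a probability $P\ll\mu$. The laws of $Z_n^{B_n}$ under $P$ converge vaguely on $S\times\Sb^\N$ if and only if $Z_n^{B_n}$ converges in law under $\mu_{B_n}$, say to $Z$. Their limit is then $H_Z$. Hence the hitting limits are exactly the measures $H_Z$ with $Z$ admissible.
\end{thm}

The mass missing from $H_Z$ corresponds to an infinite first gap. For the plain process on a canonical scale with $\alpha>0$, the equivalence and the formula for the limit are those of \cite[Theorem 2.1]{BT24}, written in terms of gaps.

\begin{thm}\label{thm:laws}
Let $a\in\RV(\alpha)$ with $\alpha\in[0,1]$, and use the canonical scale of a sequence $\varepsilon_n\to0$. For a probability $\nu$ on $[0,\infty]$, put
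\[
F_\nu(t)=\alpha\int_0^t\nu((x,\infty])(t-x)^{\alpha-1}\dd x\quad(\alpha>0),\qquad F_\nu(t)=t\,\nu((t,\infty])\quad(\alpha=0).
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu$ is the limit law of $h_n(r_{B_n})$ under $\mu_{B_n}$, for some $B_n\subset Y$ with $\mu(B_n)=\varepsilon_n$ for large $n$.
\item[(b)] $F_\nu$ is nondecreasing and bounded by $1$.
\item[(c)] $\nu$ is the law of $D(\tau)$ for a randomized stopping time with $\E[\tau]\le1$.
\end{enumerate}
The distribution functions of the limit hitting laws are exactly the functions $F_\nu$ satisfying (b).
\end{thm}

\begin{prop}\label{prop:shape}
Let $0<\alpha<1$ and $C_\alpha=\sin(\pi\alpha)/(\pi\alpha)$. Consider the plain case on a canonical scale.
\begin{enumerate}
\item[(i)] If $\nu$ is swept and $c(\nu)<\infty$, then $t^\alpha\nu((t,\infty])\to C_\alpha c(\nu)$ as $t\to\infty$.
\item[(ii)] If $t^\alpha\nu((t,\infty])$ is nondecreasing and bounded by $C_\alpha$, then $\nu$ is a limit return law.
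\item[(iii)] There is an admissible sequence whose time reversal is not admissible.
\end{enumerate}
\end{prop}

The targets can be chosen to shrink to a point. For instance, let $T_p(x)=x+2^px^{p+1}$ on $[0,1/2)$ and $T_p(x)=2x-1$ on $[1/2,1]$, where $p\ge1$, with its absolutely continuous invariant measure. Then $a\in\RV(1/p)$ and every interval $[c,1]$ with $0<c<1$ is uniform \cite{Zwe00}. For cylinders, \cite{BT24} finds at most three kinds of limit. For general neighborhoods the picture is different.

\begin{cor}\label{cor:LSV}
For the map $T_p$ and any $x\in(0,1]$, every plain admissible sequence is the limit of the gaps of the return REPP of a decreasing sequence of neighborhoods of $x$ which shrink to $x$ and are finite unions of intervals.
\end{cor}

\subsection{The relationship with the induced system}

\begin{thm}\label{thm:inducing}
Fix a scale. The limits in law of $\big(h_n(r_{B_n}),\mu_Y(B_n)r^Y_{B_n}\big)$ under $\mu_{B_n}$, for sets $B_n\subset Y$ with $\mu(B_n)=\varepsilon_n$, are exactly the pairs $(D(\tau),\tau)$ where $\tau$ is a randomized stopping time with $\E[\tau]\le1$.
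\end{thm}

\begin{cor}\label{cor:inducing}
Let $a\in\RV(\alpha)$, and use the canonical scale of $\varepsilon_n=\mu(B_n)$ for rare events $B_n\subset Y$.
\begin{enumerate}
\item[(i)] If $\alpha=1$, then $\gamma(\mu(B_n))r_{B_n}-\mu_Y(B_n)r^Y_{B_n}\to0$ in $\mu_{B_n}$-probability. Hence $T$ and $T_Y$ have the same limit return processes.
\item[(ii)] For every $\alpha\in[0,1]$, any joint return limit $(W_k,\tau_k)_{k\ge1}$ satisfies $\{W_k=0\}=\{\tau_k=0\}$ almost surely. Hence the extremal index $\PP(W_1>0)$ and the cluster sizes are those of the induced system.
\item[(iii)] If $0<\alpha<1$, there are rare events whose return REPP has a Poisson limit for $T_Y$ and no fractional Poisson limit for $T$. There are also rare events with a fractional Poisson limit for $T$ and no Poisson limit for $T_Y$.
\end{enumerate}
\end{cor}

\begin{rem}[Examples]\label{rem:examples}
Let $0<\alpha<1$. If $\tau$ is a standard exponential variable independent of $D$, then $D(\tau)$ has Laplace transform $1/(1+\Lambda(s))$. This is the waiting time of the fractional Poisson process with parameters $\alpha$ and $\Gamma(1+\alpha)$.

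The L\'evy measure of $D$ is given by $\Pi((x,\infty))=(d_\alpha/x)^\alpha$, where $d_\alpha=C_\alpha^{1/\alpha}$. The time $\tau$ of the first jump larger than $d_\alpha$ is again standard exponential. The corresponding hitting law has Laplace transform
\[
\Big(1+\int_0^{d_\alpha}(1-e^{-sx})\,\Pi(\dd x)\Big)^{-1}=\Big(e^{-sd_\alpha}+sd_\alpha\int_0^1y^{-\alpha}e^{-sd_\alpha y}\,\dd y\Big)^{-1}.
\]
This is the law found at the point $1/2$ for the map $T_p$ in \cite{BT24}, building on \cite{Zwe08}.

The choice $\tau=1$ gives a stable return law. The first passage time above $1$ gives the hitting law $\min(t^\alpha,1)$, which is the largest possible distribution function.
\end{rem}

\subsection{Systems without regular variation}

Condition \eqref{eq:scale} holds automatically whenever there is a nontrivial limit theorem.

\begin{thm}\label{thm:noRV}
Make no assumption on $a$. Let $B_n\subset Y$ be rare events and $t_n\to\infty$. Suppose that $r_{B_n}/t_n$ converges in law to $W$ under $\mu_{B_n}$, and to $R$ under every probability $P\ll\mu$. Assume that $W<\infty$ almost surely, $\PP(W>0)>0$ and $\PP(R<\infty)>0$. Then $\varepsilon_n=\mu(B_n)$ and $h_n(k)=k/t_n$ form a linear scale, with
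\[
\Lambda(s)=\frac{1-\E[e^{-sW}]}{\E[e^{-sR}]} .
\]
So Theorems \ref{thm:main}, \ref{thm:hitting} and \ref{thm:inducing} apply. If in addition $\mu(B_{n+1})/\mu(B_n)\to1$, then $a\in\RV(\alpha)$ for some $\alpha\in(0,1]$.
\end{thm}

The last assertion is an analogue for rare events of the converse part of the Darling--Kac theorem \cite{DK57}.

\section{Return and hitting processes and the potential of the clock}\label{sec:necessity}

\subsection{Characters}

For $s>0$, put $\chi_s(x)=e^{-sx}$ on a linear scale and $\chi_s(x)=\one_{\{sx\le1\}}$ on a distorted scale. In the plain case, a \emph{character} is a function $\chi=\chi_s$, and we set $q=0$. In the joint case, it is a function $\chi(x,\ell)=\chi_s(x)e^{-q\ell}$ with $q>0$. Its exponent is $\varphi=\Lambda(s)+q$.

Characters vanish on $\Sb\setminus S$, satisfy $\chi(z\oplus z')=\chi(z)\chi(z')$, and increase to $\one_S$ as $s,q\downarrow0$. Write $m(\chi)=\int\chi\,\dd m$. Since $\E[\chi(\mathbf D(\ell))]=e^{-\ell\varphi}$, we have
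\begin{equation}\label{eq:Vchi}
V(\chi)=1/\varphi .
\end{equation}
If all the numbers $m(\chi)$ are finite, they determine the measure $m$ on $S$, because in each coordinate they give its Laplace transform or its distribution function.

The following elementary lemma is proved in Appendix \ref{app}. On $[0,\infty]$ we use the distance $|e^{-x}-e^{-x'}|$.

\begin{lem}\label{lem:abel}
As $z\uparrow1$, $A(z)^{-1}\sum_{j\ge1}z^j\widehat T^jf\to1$ in $L^\infty(\mu_Y)$. Given a scale and $s>0$, there are numbers $z_n\in(0,1)$ tending to $1$ such that:
\begin{enumerate}
\item[(i)] $\varepsilon_n\sum_{j\ge1}z_n^j\widehat T^jf\to1/\Lambda(s)$ in $L^\infty(\mu_Y)$;
\item[(ii)] for each $\delta>0$, $z_n^k-\chi_s(h_n(k))\to0$ uniformly over the $k$ with $|h_n(k)-1/s|\ge\delta$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] for each $N$, the distance between $h_n(k_1+\dots+k_N)$ and $h_n(k_1)\oplus\dots\oplus h_n(k_N)$ tends to $0$ uniformly in $k_1,\dots,k_N$.
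\end{enumerate}
\end{lem}

\subsection{The basic identity}

\begin{prop}\label{prop:identity}
Let $B_n\subset Y$ satisfy $\mu(B_n)/\varepsilon_n\to\lambda\in(0,\infty)$, and let $P\ll\mu$ be a probability. Suppose that $Z_n^{B_n}$ converges in law to $Z$ under $\mu_{B_n}$ and to $R$ under $P$. Then, for every character $\chi$ and every continuous $g$ on $\Sb^\N$,
\begin{equation}\label{eq:identity}
\varphi\,\E\big[\chi(R_1)\,g(R_2,R_3,\dots)\big]=\lambda\,\E\big[(1-\chi(Z_1))\,g(Z_2,Z_3,\dots)\big].
\end{equation}
\end{prop}

\begin{proof}[Proof (of Proposition \ref{prop:identity})]
Assume $|g|\le1$. Take $z_n$ from Lemma \ref{lem:abel}, and put
\[
w_n=e^{-qp_n},\qquad g_n=g(Z_n^{B_n}),\qquad e_n=z_n^{r_{B_n}}w_n^{r^Y_{B_n}},\qquad\psi_n=e_n\cdot g_n\circ T_{B_n}.
\]
We look at one step of the orbit:
\[
\psi_n(x)=
\begin{cases}
z_nw_n\,g_n(Tx)&\text{if }Tx\in B_n,\\
z_nw_n\,\psi_n(Tx)&\text{if }Tx\in Y\setminus B_n,\\
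z_n\,\psi_n(Tx)&\text{if }Tx\notin Y.
\end{cases}
\]
In other words,
\begin{equation}\label{eq:onestep}
\psi_n=z_n(\psi_n+\eta_n)\circ T,\qquad\text{where}\quad\eta_n=w_n\one_{B_n}(g_n-\psi_n)-(1-w_n)\one_Y\psi_n .
\end{equation}
The functions $\eta_n$ are uniformly bounded, vanish outside $Y$, and satisfy $\|\eta_n\|_{L^1(\mu)}=O(\varepsilon_n)$. Iterating \eqref{eq:onestep} gives $\psi_n=\sum_{j\ge1}z_n^j\,\eta_n\circ T^j$, so that
\begin{equation}\label{eq:exact}
\int f\psi_n\,\dd\mu=\int_Y\eta_n\sum_{j\ge1}z_n^j\widehat T^jf\,\dd\mu .
\end{equation}
By Lemma \ref{lem:abel}(i), $\Lambda(s)\int f\psi_n\,\dd\mu=\varepsilon_n^{-1}\int\eta_n\,\dd\mu+o(1)$. Now $w_n\to1$, $(1-w_n)\mu(Y)/\varepsilon_n\to q$, and $T_{B_n}$ preserves $\mu_{B_n}$. Therefore
\begin{equation}\label{eq:prelimit}
\Lambda(s)\int f\psi_n\,\dd\mu+q\int\psi_n\,\dd\mu_Y=\lambda\int(1-e_n)\,g_n\circ T_{B_n}\,\dd\mu_{B_n}+o(1).
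\end{equation}

We may replace both integrals on the left by $\int\psi_n\,\dd P$, by the usual argument for strong distributional convergence \cite{Zwe07}. Indeed, for $u\in L^1(\mu)$, \eqref{eq:onestep} gives
\[
\int\psi_n\,(u-\widehat Tu)\,\dd\mu=\int\big((z_n-1)\psi_n+z_n\eta_n\big)\,\widehat Tu\,\dd\mu\longrightarrow0 .
\]
By ergodicity and the Hahn--Banach theorem, the functions $u-\widehat Tu$ are dense among the integrable functions of integral zero. As $|\psi_n|\le1$, the integral of $\psi_n$ against any difference of two probability densities tends to $0$.

It remains to let $n\to\infty$ in \eqref{eq:prelimit}, noting that $g_n\circ T_{B_n}=g(Z^{B_n}_{n,2},Z^{B_n}_{n,3},\dots)$. Suppose that $1/s$ is not an atom of the first coordinate of $R_1$ or of $Z_1$. Then $\chi$ is almost surely continuous at $R_1$ and $Z_1$. By Lemma \ref{lem:abel}(ii), $e_n-\chi(Z_{n,1}^{B_n})\to0$ in probability under $P$ and under $\mu_{B_n}$. This proves \eqref{eq:identity} for all but countably many $s$. Both sides are left-continuous in $s$, so it holds for all $s$.
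\end{proof}

\subsection{Proof of Theorem \ref{thm:hitting} and of necessity in Theorem \ref{thm:main}}

\begin{proof}[Proof (of Theorem \ref{thm:main}, (a)$\Rightarrow$(b))]
The sequence $Z$ is stationary because $T_{B_n}$ preserves $\mu_{B_n}$. Fix $P\ll\mu$, and let $R$ be any subsequential limit in law of $Z_n^{B_n}$ under $P$. Then \eqref{eq:identity} holds with $\lambda=1$. With $g=1$ it gives $\E[1-\chi(Z_1)]\le\varphi$. Letting $s,q\downarrow0$, we see that $Z_1\in S$ almost surely.

For continuous $g\ge0$, define two finite measures on $S$ by
\[
H_g=\E[g(R_2,\dots);R_1\in\cdot\,],\qquad \nu_g=\E[g(Z_2,\dots);Z_1\in\cdot\,]=\E[g(Z_2,\dots)\,\nu_Z].
\]
By \eqref{eq:Vchi} and \eqref{eq:identity}, the measures $H_g+\nu_g*V$ and $\E[g(Z_2,\dots)]\,V$ agree on all characters, so they are equal. Thus, for every continuous $v\ge0$ with compact support in $S$,
\begin{equation}\label{eq:positivity}
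\E\Big[g(Z_2,\dots)\big(V(v)-(\nu_Z*V)(v)\big)\Big]=H_g(v)\ge0 .
\end{equation}
As $g$ is arbitrary, $(\nu_Z*V)(v)\le V(v)$ almost surely. Countably many $v$ suffice to compare two Radon measures, so $\nu_Z$ is almost surely swept. Now \eqref{eq:positivity} says that $H_Z$ is the law of $R$ restricted to $\{R_1\in S\}$. Its mass $\E[c(\nu_Z)]$ is therefore at most $1$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:hitting})]
Suppose that $Z_n^{B_n}$ converges to $Z$ under $\mu_{B_n}$. We have just seen that every limit point of the laws under $P$ restricts to $H_Z$ on the open set $S\times\Sb^\N$. This is the stated vague convergence.

Conversely, suppose that the laws under $P$ converge vaguely to $H$. Every subsequential limit $Z$ under $\mu_{B_n}$ is then admissible and has $H_Z=H$. By \eqref{eq:identity} and stationarity,
\[
\E[\chi(Z_1)g(Z_2,\dots,Z_d)]=\E[g(Z_1,\dots,Z_{d-1})]-\varphi\int\chi(z_1)g(z_2,\dots,z_d)\,\dd H(z).
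\]
By induction on $d$, the measure $H$ determines the law of $Z$, and compactness gives convergence. The last sentence of the theorem follows once Theorem \ref{thm:main} is proved.
\end{proof}

\section{Construction of rare events with a prescribed limit}\label{sec:construction}

This section proves the implication (b)$\Rightarrow$(a) of Theorem \ref{thm:main}. Fix a scale. For $B\subset Y$, consider the finite measure
\[
Q_n(B)=\varepsilon_n^{-1}\,\mu\big(B\cap\{Z_n^B\in\cdot\,\}\big)
\]
on $\Sb^\N$, with $Q_n(B)=0$ if $\mu(B)=0$. Let $\mathcal Q$ be the set of weak limits of sequences $Q_n(B_n)$ with $B_n\subset Y$. In any metric for the weak topology, $Q\in\mathcal Q$ means that $\inf_B\operatorname{dist}(Q_n(B),Q)\to0$. Hence \emph{$\mathcal Q$ is closed}. We shall show that it contains the law of every admissible sequence.

\subsection{Randomized targets}

Let $\Omega$ be the space of sequences $\omega=(\omega_i)_{i\ge0}$ of independent uniform variables $\omega_i=(c_i,u_i,v_i)$ in $[0,1]^3$. We write $\sigma$ for the shift on any sequence space. Put $X'=X\times\Omega$, $T'=T\times\sigma$ and $Y'=Y\times\Omega$, and let $\mu'$ be the product measure.

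The map $T'$ is conservative by Maharam's recurrence theorem \cite[\S1.1]{Aar97}, since almost every orbit visits the set $Y'$ of finite measure. It is also ergodic. Indeed, an invariant function satisfies $g(x,\omega)=g(T^kx,\sigma^k\omega)$ almost everywhere for all $k$. By Kolmogorov's zero-one law it depends on $x$ only, so it is constant. The transfer operator of $T'$ sends $u\otimes1$ to $\widehat Tu\otimes1$, so $Y'$ is uniform with the same sequence $a$. Thus $Z_n^B$ and $Q_n(B)$ make sense for $B\subset Y'$, and Section \ref{sec:necessity} applies to $T'$.

\begin{lem}\label{lem:derandom}
For fixed $n$ and $B\subset Y'$, there are sets $B_j\subset Y$ with $Q_n(B_j)\to Q_n(B)$ as $j\to\infty$. Hence $\mathcal Q$ does not change if targets in $Y'$ are allowed.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:derandom})]
Assume $\mu'(B)>0$. The \emph{itinerary} of a point records, for each $i\ge0$, whether its $i$-th iterate lies in the uniform set and whether it lies in the target. Each gap is a function of the itinerary, and is locally constant at any itinerary with infinitely many visits to the target. Almost all itineraries for $B$ are of this kind. So it suffices to find $B_j$ whose itinerary under $\mu_Y$ converges in law to that of $B$ under $\mu'_{Y'}$.

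The law of the itinerary depends continuously on $B$ for the distance $\mu'(B\triangle B')$. We may therefore assume that $B=\{(x,\omega):(x,\omega_0,\dots,\omega_N)\in E\}$ for a Borel set $E$ and some $N$.

Let $(\mathcal P_j)$ be a refining sequence of finite partitions of $X$ that separates points. Give the atoms of $\mathcal P_j$ independent uniform labels in $[0,1]^3$, and let $\beta_j(x)$ be the label of the atom containing $x$. Define the random set
\[
B_j=\big\{x\in Y:\ (x,\beta_j(x),\beta_j(Tx),\dots,\beta_j(T^Nx))\in E\big\}.
\]
Fix a cylinder in the space of itineraries. There are an integer $N'$ and an indicator function $G$ such that the probabilities of this cylinder for $B$ and for $B_j$ are
\[
I=\int G(x,\omega_0,\dots,\omega_{N'})\,\dd\mu'_{Y'},\qquad I_j=\int G\big(x,\beta_j(x),\dots,\beta_j(T^{N'}x)\big)\,\dd\mu_Y(x).
\]
Since $\mu$ has no atoms and $T$ is aperiodic, for $\mu_Y\otimes\mu_Y$-almost every $(x,y)$ the points $T^ix,T^iy$ with $0\le i\le N'$ are all distinct. For large $j$ they lie in distinct atoms, and their labels are then independent. Dominated convergence gives $\E[I_j]\to I$ and $\E[I_j^2]\to I^2$, so $I_j\to I$ in probability. There are countably many cylinders. Along a subsequence, almost every realization of the labels therefore gives sets $B_j$ with the required property.
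\end{proof}

\subsection{Selecting visits by coin tossing}

Fix $\lambda>0$. For large $n$, let
\[
C_n=Y\times\{\omega:c_0<\lambda p_n\},\qquad\text{so that}\quad\mu'(C_n)=\lambda\varepsilon_n .
\]

\begin{lem}\label{lem:coins}
Under $\mu'_{C_n}$, the process $Z_n^{C_n}$ converges in law to an i.i.d.\ sequence with values in $S$. Its common law $M=M_\lambda$ satisfies $M(\chi)=\lambda/(\lambda+\varphi)$ for every character.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:coins})]
The process $Z_n^{C_n}$ does not depend on $\omega_0$, so it has the same law under $\mu'_{C_n}$ and under $\mu'_{Y'}$. If $Z$ is a subsequential limit, Proposition \ref{prop:identity} applies with $R=Z$ and gives
\[
\E[\chi(Z_1)g(Z_2,\dots)]=\frac{\lambda}{\lambda+\varphi}\,\E[g(Z_2,\dots)].
\]
Taking $g=1$ and $s,q\downarrow0$ shows that $Z_1\in S$ almost surely. The identity then says that $Z_1$ has the stated law and is independent of $(Z_2,Z_3,\dots)$. Since $Z$ is stationary, it is i.i.d.
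\end{proof}

This is the fixed point characterization of the fractional Poisson process in \cite{BT24}, extended to our setting. The measure $M_\lambda$ is the law of $\mathbf D$ at an independent exponential time of mean $1/\lambda$. In particular, $M_\lambda\to\delta_0$ as $\lambda\to\infty$.

We next show that any thinning of this process which looks only at the future can be carried out in the system. Let $\Sigma$ be the compact space of sequences $y=(\xi_i,u_i,v_i)_{i\ge0}$ in $\Sb\times[0,1]^2$, with the product measure $\PP_\lambda$ whose factors are $M\otimes\leb$. We think of $\xi_i$ as the gap between sites $i$ and $i+1$. If $E\subset\Sigma$ is a Borel set, almost every $y\in E$ visits $E$ under $\sigma$ at infinitely many times $0=i_0<i_1<\cdots$. Put
\[
Z^E(y)=\big(\xi_{i_{k-1}}\oplus\dots\oplus\xi_{i_k-1}\big)_{k\ge1},\qquad Q^E=\lambda\,\PP_\lambda\big(E\cap\{Z^E\in\cdot\,\}\big).
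\]
If $y$ has only finitely many returns, the missing terms of $Z^E(y)$ are set to $0$.

\begin{lem}\label{lem:thinning}
For every Borel set $E\subset\Sigma$, we have $Q^E\in\mathcal Q$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:thinning})]
Define $\pi_n:C_n\to\Sigma$ by letting its $i$-th coordinate be $(Z^{C_n}_{n,1},u_0,v_0)\circ(T'_{C_n})^i$. Then $\pi_n\circ T'_{C_n}=\sigma\circ\pi_n$. Given $x$ and $(c_i)_{i\ge0}$, the labels $(u,v)$ read at the successive visits to $C_n$ are independent and uniform. By Lemma \ref{lem:coins}, the law of $\pi_n$ under $\mu'_{C_n}$ converges to $\PP_\lambda$.

Suppose first that $\PP_\lambda(\partial E)=0$, and put $B_n=\pi_n^{-1}E$. Let $g$ be a continuous function of the first $d$ coordinates of $\Sb^\N$. Almost every orbit in $\Sigma$ avoids $\partial E$. Hence $\one_E$ is locally constant almost everywhere, and so are $i_1,\dots,i_d$ on $E$. As $\oplus$ is continuous on $\Sb$, the function $\one_E\,g(Z^E)$ is continuous almost everywhere. Therefore
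\[
\lambda\int_{B_n}g(Z^E\circ\pi_n)\,\dd\mu'_{C_n}\longrightarrow\int g\,\dd Q^E .
\]
For the same reason, $\limsup_n\mu'_{C_n}(B_n\cap\{i_d\circ\pi_n>N\})\to0$ as $N\to\infty$. On $B_n\cap\{i_d\circ\pi_n\le N\}$, Lemma \ref{lem:abel}(iii) shows that $g(Z^E\circ\pi_n)-g(Z_n^{B_n})\to0$ uniformly. Thus $Q_n(B_n)\to Q^E$, and $Q^E\in\mathcal Q$ by Lemma \ref{lem:derandom}.

For general $E$, choose sets $E_j$ with null boundary and $\PP_\lambda(E_j\triangle E)\to0$. Then $\one_{E_j}g(Z^{E_j})\to\one_Eg(Z^E)$ in probability, so $Q^{E_j}\to Q^E$. We conclude because $\mathcal Q$ is closed.
\end{proof}

\subsection{A filling scheme}

A random walk with steps of law $M$ cannot in general be stopped with a given swept law $\nu$. It can be stopped with law $\nu*M$, by an explicit rule.

\begin{lem}\label{lem:filling}
Let $\nu$ be swept with $c(\nu)<\infty$, and put $H=V-\nu*V$. Let $p:S\to[0,1]$ be a density of $\nu*M$ with respect to $\nu*M+\lambda H$. Let $(\xi_k,u_k)_{k\ge1}$ be i.i.d.\ with law $M\otimes\leb$, and put
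\[
\zeta_k=\xi_1\oplus\dots\oplus\xi_k,\qquad\kappa=\inf\{k\ge1:u_k<p(\zeta_k)\}.
\]
Then $\E[\kappa]=1+\lambda c(\nu)$, and $\zeta_\kappa$ has law $\nu*M$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:filling})]
Put $O=\delta_0+\lambda H$. Since $\varphi H(\chi)=1-\nu(\chi)$, we have
\[
O(\chi)M(\chi)=\frac{\lambda\,(\nu(\chi)+\varphi H(\chi)+\lambda H(\chi))}{\lambda+\varphi}=\nu(\chi)M(\chi)+\lambda H(\chi).
\]
So $O*M=\nu*M+\lambda H$. Define an operator on finite measures by $Jm=(1-p)\cdot(m*M)$. By the choice of $p$,
\[
p\cdot(O*M)=\nu*M,\qquad O=\delta_0+JO .
\]
Iterating gives $O=\sum_{k<N}J^k\delta_0+J^NO$. Moreover $(J^NO)(\chi)\le O(\chi)M(\chi)^N\to0$ for every character. Hence $O=\sum_{k\ge0}J^k\delta_0$.

With $\zeta_0=0$, induction gives $J^k\delta_0=\PP(\zeta_k\in\cdot\,,\ \kappa>k)$. So $\E[\kappa]$ is the mass of $O$, which is $1+\lambda c(\nu)$. The law of $\zeta_\kappa$ is $\sum_{k\ge0}p\cdot((J^k\delta_0)*M)=p\cdot(O*M)=\nu*M$.
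\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{thm:main}}

\begin{proof}[Proof (of Theorem \ref{thm:main}, (b)$\Rightarrow$(a))]
Let $Z$ be admissible, and put $\theta=\E[c(\nu_Z)]\le1$. Fix $\lambda>0$. Let $(\Delta_k)$ be i.i.d.\ with law $M$ and independent of $Z$, and define the stationary sequence $Z'_k=Z_k\oplus\Delta_k$.

For $j\ge0$, let $\nu_y$ be the conditional law of $Z_1$ given $(Z'_2,\dots,Z'_{j+1})=y$; for $j=0$ there is no conditioning. This law is a conditional average of $\nu_Z$. So it is swept for almost every $y$, and $c(\nu_y)$ has mean $\theta$. The conditional law of $Z'_1$ given the same variables is $\nu_y*M$. Let $p_y$ be the function attached to $\nu_y$ by Lemma \ref{lem:filling}. We can take $p_y(z)$ jointly measurable, by defining it as the Radon--Nikodym derivative of the two corresponding finite measures in $(y,z)$.

\medskip
\emph{Step 1: a selection rule.} Fix $m\ge1$. The rule reads an i.i.d.\ input $(\xi_k,u_k)_{k\ge1}$ of law $M\otimes\leb$. It produces stopping times $0=\kappa_0<\kappa_1<\cdots$ and outputs
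\[
G_j=\xi_{\kappa_{j-1}+1}\oplus\dots\oplus\xi_{\kappa_j}.
\]
For $0\le j<m$, it obtains $\kappa_{j+1}-\kappa_j$ by applying Lemma \ref{lem:filling} to the input after time $\kappa_j$, with the function $p_y$ for $y=(G_j,\dots,G_1)$. That input is independent of what has been read. By induction and stationarity,
\begin{equation}\label{eq:block}
\law(G_j,\dots,G_1)=\law(Z'_1,\dots,Z'_j),\qquad\E[\kappa_j]=j(1+\lambda\theta)\qquad(1\le j\le m).
\end{equation}
The rule then waits for a fixed number of steps: $\kappa_{m+1}=\kappa_m+\lfloor m\lambda(1-\theta)\rfloor+1$. This is where $\theta\le1$ is used. These $m+1$ selections form a \emph{block}. Its length $K=\kappa_{m+1}$ satisfies
\begin{equation}\label{eq:length}
m(1+\lambda)\le\E[K]\le m(1+\lambda)+1 .
\end{equation}
After each block the rule starts afresh, so the blocks are i.i.d.

\medskip
\emph{Step 2: running the rule backwards.} Fix $\rho\in(0,1)$. For $y=(\xi_i,u_i,v_i)_{i\ge0}\in\Sigma$, let $L=\inf\{i\ge1:v_i<\rho\}$. Give the rule the finite input
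\[
(\xi_{L-1},u_{L-1}),\ (\xi_{L-2},u_{L-2}),\ \dots,\ (\xi_0,u_0).
\]
Let $E$ be the set of $y$ for which $L$ is finite and equal to one of the $\kappa_j$. This input suffices to decide, because the $\kappa_j$ are stopping times.

For $0\le i<L$ we have $L(\sigma^iy)=L-i$, and the input attached to $\sigma^iy$ consists of the first $L-i$ terms of the input attached to $y$. Hence $\sigma^iy\in E$ if and only if $L-i$ is a selection time. It follows that if $L=\kappa_j$ and $j>d$, the first $d$ terms of $Z^E(y)$ are $G_j,G_{j-1},\dots,G_{j-d+1}$.

\medskip
\emph{Step 3: computing $Q^E$.} Let $g$ be a continuous function of the first $d$ coordinates, with $|g|\le1$, and let $m>d$. The variable $L$ is geometric and independent of $(\xi_i,u_i)_{i\ge0}$. So the part of $E$ on which $L=\kappa_j$ has measure $\rho\,\E[(1-\rho)^{\kappa_j-1}]$. If $j>d$, the integral of $g(Z^E)$ over this part is
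\[
\rho\,\E\big[(1-\rho)^{\kappa_j-1}g(G_j,\dots,G_{j-d+1})\big].
\]
Write $j=l(m+1)+i$ with $l\ge0$ and $1\le i\le m+1$. For $d<i\le m$ the outputs involved belong to a single block. For the other $d+1$ values of $i$ we bound $g$ by $1$. Summing over $l$ and using the independence of the blocks, we get
\[
\Big|\int_Eg(Z^E)\,\dd\PP_\lambda-\omega_\rho\sum_{i=d+1}^m\E\big[(1-\rho)^{\kappa_i-1}g(G_i,\dots,G_{i-d+1})\big]\Big|\le(d+1)\,\omega_\rho,
\qquad\omega_\rho:=\frac{\rho}{1-\E[(1-\rho)^K]} .
\]
As $\rho\downarrow0$, $\omega_\rho\to1/\E[K]$. By \eqref{eq:block}, each expectation in the sum tends to $\E[g(Z')]$. With \eqref{eq:length}, this gives
\[
\lim_{m\to\infty}\ \limsup_{\rho\downarrow0}\ \Big|\int g\,\dd Q^E-\frac{\lambda}{1+\lambda}\E[g(Z')]\Big|=0 .
\]
The set $E$ depends on $m$ and $\rho$ but not on $g$, and such functions $g$ determine the weak topology. By Lemma \ref{lem:thinning} and the closedness of $\mathcal Q$, the measure $\frac{\lambda}{1+\lambda}\law(Z')$ belongs to $\mathcal Q$. Now let $\lambda\to\infty$. Since $M_\lambda\to\delta_0$, we obtain $\law(Z)\in\mathcal Q$.

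\medskip
\emph{Step 4: adjusting the measures.} We have sets $B'_n\subset Y$ with $Q_n(B_n')\to\law(Z)$, and in particular $\mu(B'_n)/\varepsilon_n\to1$. As $\mu$ has no atoms, for large $n$ there is a set $B_n\subset Y$ of measure $\varepsilon_n$ that contains $B'_n$ or is contained in it.

If $B\subset B'$, the first $d$ gaps for $B$ and $B'$ agree at $x\in B'$ unless one of $x,T_{B'}x,\dots,T_{B'}^dx$ lies in $B'\setminus B$. This exceptional set has measure at most $(d+1)\mu(B'\setminus B)$. For our two sets this is $o(\varepsilon_n)$, so $Q_n(B_n)\to\law(Z)$. This is (a).
\end{proof}

\section{Limit laws, inducing and time scales}\label{sec:consequences}

\subsection{Proof of Theorems \ref{thm:laws} and \ref{thm:inducing}}

\begin{proof}[Proof (of Theorems \ref{thm:laws} and \ref{thm:inducing})]
We first show that the limit laws of $Z_{n,1}^{B_n}$ under $\mu_{B_n}$ are exactly the swept laws of cost at most $1$. If $\nu$ is such a limit, the whole gap process converges along a subsequence to an admissible $Z$. Then $\nu=\E[\nu_Z]$ is swept, and $c(\nu)=\E[c(\nu_Z)]\le1$. Conversely, if $\nu$ is swept and $c(\nu)\le1$, the i.i.d.\ sequence with law $\nu$ is admissible, and Theorem \ref{thm:main} realizes it.

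By \eqref{eq:rost}, the joint case of this statement is Theorem \ref{thm:inducing}, and the plain case is the equivalence of (a) and (c) in Theorem \ref{thm:laws}.

For (b), note that $F_\nu(t)\ge\nu(\{\infty\})V[0,t]$, so $F_\nu$ can be bounded only if $\nu(\{\infty\})=0$. In that case $(\nu*V)[0,t]$ equals $\int_{[0,t]}(t-x)^\alpha\nu(\dd x)$ if $\alpha>0$, and $t\,\nu([0,t])$ if $\alpha=0$. By Fubini's theorem,
\[
F_\nu(t)=V[0,t]-(\nu*V)[0,t].
\]
So (b) says that $\nu$ is swept with cost at most $1$. Finally, the first marginal of $H_Z$ is $V-\law(Z_1)*V$. The description of the hitting laws follows from Theorem \ref{thm:hitting}, applied along a subsequence if necessary.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shape} and of Corollaries \ref{cor:LSV} and \ref{cor:inducing}}

In this subsection, $M_1$ is the law of $D(e)$, where $e$ is a standard exponential variable independent of $D$. It is swept and has cost $1$.

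\begin{proof}[Proof (of Proposition \ref{prop:shape})]
(i) By \eqref{eq:Vchi}, $1-\nu(\chi_s)=\Lambda(s)\,(V-\nu*V)(\chi_s)$. If $c(\nu)=0$, this gives $\nu=\delta_0$. Otherwise $1-\nu(\chi_s)\sim c(\nu)s^\alpha/\Gamma(1+\alpha)$ as $s\downarrow0$. The claim follows from \cite[Corollary 8.1.7]{BGT} and $\Gamma(1+\alpha)\Gamma(1-\alpha)=1/C_\alpha$.

(ii) Put $k(t)=t^\alpha\nu((t,\infty])$. Then $F_\nu(t)=\alpha\int_0^1k(tu)u^{-\alpha}(1-u)^{\alpha-1}\dd u$. This is nondecreasing in $t$, and at most $\alpha\,\Gamma(\alpha)\Gamma(1-\alpha)C_\alpha=1$.

(iii) Let $(W_k)_{k\in\mathbb Z}$ be a stationary Markov chain running towards decreasing $k$, with the following transitions. If $W_{k+1}\in(0,1]$, then $W_k=0$. Otherwise $W_k$ has law $M_1$. The stationary law is $(M_1+\beta\delta_0)/(1+\beta)$, where $\beta=M_1((0,1])>0$. Both conditional laws are swept with cost at most $1$, so $(W_k)_{k\ge1}$ is admissible.

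Now consider the reversed sequence. On the event that its second term vanishes, which has positive probability, its first term lies in $(0,1]$. By (i), a swept law of finite cost with bounded support has cost $0$, and so equals $\delta_0$. Hence the reversed sequence is not admissible.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:LSV})]
Given $B_{j-1}$, choose an interval $I_j\subset B_{j-1}$ that is a neighborhood of $x$ in $[0,1]$, has length at most $1/j$, and is bounded away from $0$. It is uniform. By Theorem \ref{thm:main}, it contains a set $B$ whose gaps, multiplied by $\gamma(\mu(B))$, have a law under $\mu_B$ within distance $1/j$ of the prescribed one. As in the proof of Lemma \ref{lem:derandom}, this law depends continuously on $B$ for the distance $\mu(B\triangle B')$. So we may replace $B$ by a finite union of intervals $B_j\subset I_j$ containing a neighborhood of $x$, with a further error of at most $1/j$.
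\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:inducing})]
Parts (i) and (ii) follow from Theorem \ref{thm:inducing}, applied along subsequences, and from stationarity. For (i), $D(\ell)=\ell$, so every limit pair is finite and lies on the diagonal. For (ii), almost surely $D(\ell)>0$ for all $\ell>0$.

For (iii), we realize i.i.d.\ copies of a suitable pair $(D(\tau),\tau)$ by the joint case of Theorem \ref{thm:main}. If $\tau$ is the time of the first jump larger than $d_\alpha$, then $\tau$ is standard exponential and $D(\tau)>d_\alpha$. This gives the first example, which is the phenomenon observed in \cite{BT24}.

For the second, we exchange a decision to stop and a decision to continue at the same position, as for the stop-go pairs of \cite{BCH17}. The measures
\[
m_1=\PP(D(e)\in\cdot\,,\ e<1),\qquad m_2=\PP(D(2)\in\cdot\,,\ e>2)
\]
are both equivalent to Lebesgue measure on $(0,\infty)$. So $m_0=m_1\wedge m_2$ is not zero. Let $e'$ be an independent copy of $e$. If $e<1$, put $\tau=e+e'$ with probability $\frac{\dd m_0}{\dd m_1}(D(e))$. If $e>2$, put $\tau=2$ with probability $\frac{\dd m_0}{\dd m_2}(D(2))$. In all other cases put $\tau=e$. This is a randomized stopping time. By the Markov property and the lack of memory of $e$,
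\[
\law(D(\tau))=M_1+(m_0*M_1-m_0)+(m_0-m_0*M_1)=M_1 .
\]
In particular $\E[\tau]=c(M_1)=1$. The limit for $T$ is the fractional Poisson process, while the limit waiting time $\tau$ for $T_Y$ has an atom at $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noRV}}

\begin{proof}[Proof (of Theorem \ref{thm:noRV})]
The exact identity \eqref{eq:exact} does not require a scale. Use it with $g=1$, $q=0$ and $z_n=e^{-s/t_n}$. Then $\psi_n=e^{-sr_{B_n}/t_n}$ and $\eta_n=\one_{B_n}(1-\psi_n)\ge0$. The first assertion of Lemma \ref{lem:abel} gives
\[
\int f\psi_n\,\dd\mu=(1+o(1))\,\varepsilon_nA(z_n)\int(1-\psi_n)\,\dd\mu_{B_n}.
\]
So \eqref{eq:scale} holds with the stated function $\Lambda$. By the assumptions on $W$ and $R$, we have $0<\Lambda<\infty$ and $\Lambda(0+)=0$.

We must check that $\Lambda$ is the exponent of a subordinator. The proofs of Lemma \ref{lem:abel}, Proposition \ref{prop:identity} and Lemma \ref{lem:coins} use only the properties just established, and not the existence of $D$. Hence, for each $\lambda>0$, there is a probability $M_\lambda$ on $[0,\infty)$ with Laplace transform $\lambda/(\lambda+\Lambda)$. The compound Poisson law with L\'evy measure $\lambda M_\lambda$ has Laplace transform $\exp(-\lambda\Lambda/(\lambda+\Lambda))$, which tends to $e^{-\Lambda}$ as $\lambda\to\infty$. Since $\Lambda(0+)=0$, the function $e^{-\Lambda}$ is the Laplace transform of an infinitely divisible probability on $[0,\infty)$, as required.

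Finally, suppose that $\varepsilon_{n+1}/\varepsilon_n\to1$. The function $U(x)=A(e^{-1/x})$ is monotone, and $\varepsilon_nU(xt_n)$ has a finite positive limit for every $x>0$. By the sequential criterion \cite[Theorem 1.10.3]{BGT}, $U$ varies regularly with some index $\alpha$. Then $\Lambda(s)$ is proportional to $s^\alpha$, so $0<\alpha\le1$. Karamata's Tauberian theorem gives $a\in\RV(\alpha)$.
\end{proof}

\section{Stopping times and rare events: a concluding perspective}\label{sec:perspective}

The fractional Poisson process is a Poisson process composed with an independent inverse stable subordinator \cite{MNV11}. It arises in this form in \cite{PS24} for $\alpha=1/2$, and \cite{BT24} suggests using the representation for other indices. Theorems \ref{thm:main} and \ref{thm:inducing} show how much of it survives for arbitrary targets. The subordinator is always present, and the Poisson process is replaced by the limit process of the induced map. Independence is replaced by the stopping time property in reversed time, and nothing stronger holds in general.

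Two questions remain. First, the targets that we construct are not balls or cylinders. Which admissible sequences occur for such targets depends on the system, and \cite{BT25} answers this for cylinders in Markov shifts. Second, an invertible system with infinite measure has no uniform set. If it has a pointwise dual ergodic factor, pulling back our targets realizes every admissible sequence. But a point of an invertible system determines its past, so the argument of Section \ref{sec:necessity} does not apply to all its targets. We do not know an intrinsic description of the limits in that case.

\begin{thebibliography}{BSTV03}
\small

\bibitem[Aar97]{Aar97} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem[AW13]{AW13} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

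\bibitem[BT24]{BT24} D. Bansard-Tresse, \emph{The fractional Poisson process and other limit point processes for rare events in infinite ergodic theory}, arXiv:2411.19337 (2024).

\bibitem[BT25]{BT25} D. Bansard-Tresse, \emph{Recurrence to rare events for all points in countable Markov shifts}, arXiv:2512.13536 (2025).

\bibitem[BCH17]{BCH17} M. Beiglb\"ock, A. M. G. Cox and M. Huesmann, \emph{Optimal transport and Skorokhod embedding}, Invent. Math. \textbf{208} (2017), 327--400.

\bibitem[BGT89]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1989.

\bibitem[BSTV03]{BSTV03} H. Bruin, B. Saussol, S. Troubetzkoy and S. Vaienti, \emph{Return time statistics via inducing}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 991--1013.

\bibitem[CO60]{CO60} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. \textbf{4} (1960), 153--160.

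\bibitem[DK57]{DK57} D. A. Darling and M. Kac, \emph{On occupation times for Markoff processes}, Trans. Amer. Math. Soc. \textbf{84} (1957), 444--458.

\bibitem[HLV05]{HLV05} N. Haydn, Y. Lacroix and S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. \textbf{33} (2005), 2043--2050.

\bibitem[HWZ14]{HWZ14} N. Haydn, N. Winterberg and R. Zweim\"uller, \emph{Return-time statistics, hitting-time statistics and inducing}, in: Ergodic theory, open dynamics, and coherent structures, Springer, 2014, 217--227.

\bibitem[KL05]{KL05} M. Kupsa and Y. Lacroix, \emph{Asymptotics for hitting times}, Ann. Probab. \textbf{33} (2005), 610--619.

\bibitem[Lac02]{Lac02} Y. Lacroix, \emph{Possible limit laws for entrance times of an ergodic aperiodic dynamical system}, Israel J. Math. \textbf{132} (2002), 253--263.

\bibitem[MNV11]{MNV11} M. M. Meerschaert, E. Nane and P. Vellaisamy, \emph{The fractional Poisson process and the inverse stable subordinator}, Electron. J. Probab. \textbf{16} (2011), 1600--1620.

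\bibitem[PS24]{PS24} F. P\`ene and B. Saussol, \emph{Quantitative recurrence for $T,T^{-1}$ transformation}, Probab. Theory Related Fields (2024).

\bibitem[PSZ17]{PSZ17} F. P\`ene, B. Saussol and R. Zweim\"uller, \emph{Return- and hitting-time limits for rare events of null-recurrent Markov maps}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 244--276.

\bibitem[RZ20]{RZ20} S. Rechberger and R. Zweim\"uller, \emph{Return- and hitting-time distributions of small sets in infinite measure preserving systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2239--2273.

\bibitem[Ros71a]{Ros71a} H. Rost, \emph{Markoff-Ketten bei sich f\"ullenden L\"ochern im Zustandsraum}, Ann. Inst. Fourier \textbf{21} (1971), 253--270.

\bibitem[Ros71b]{Ros71b} H. Rost, \emph{The stopping distributions of a Markov process}, Invent. Math. \textbf{14} (1971), 1--16.

\bibitem[Zwe00]{Zwe00} R. Zweim\"uller, \emph{Ergodic properties of infinite measure-preserving interval maps with indifferent fixed points}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1519--1549.

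\bibitem[Zwe07]{Zwe07} R. Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations}, J. Theoret. Probab. \textbf{20} (2007), 1059--1071.

\bibitem[Zwe08]{Zwe08} R. Zweim\"uller, \emph{Waiting for long excursions and close visits to neutral fixed points of null-recurrent ergodic maps}, Fund. Math. \textbf{198} (2008), 125--138.

\bibitem[Zwe16]{Zwe16} R. Zweim\"uller, \emph{The general asymptotic return-time process}, Israel J. Math. \textbf{212} (2016), 1--36.

\end{thebibliography}

\appendix

\section{Additional proofs}\label{app}

\subsection{Absence of atoms and of periodic points}

Suppose that $\{x:T^kx=x\}$ contains a set $B$ with $0<\mu(B)<\infty$. Then $B\subset T^{-k}B$, and the two sets have the same measure. So $\bigcup_{i<k}T^{-i}B$ is invariant modulo $\mu$ and has finite positive measure. This contradicts ergodicity, since $\mu(X)=\infty$. An atom of a standard space is a point of positive mass, which would be periodic by conservativity. So there are no atoms.

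\subsection{Proof of Lemma \ref{lem:abel}}

\begin{proof}[Proof (of Lemma \ref{lem:abel})]
Put $f_m=\sum_{j\le m}\widehat T^jf$. These functions increase with $m$ and are essentially bounded on $Y$ for large $m$, hence for all $m$. For each $\delta>0$ there is therefore a constant $C$ such that, almost everywhere on $Y$,
\[
|f_m-a(m+1)|\le\delta\,a(m+1)+C\qquad(m\ge0).
\]
Multiplying by $(1-z)z^m$ and summing gives $|\sum_{j\ge0}z^j\widehat T^jf-A(z)|\le\delta A(z)+C$. Since $A(z)\to\infty$ and $f$ is bounded on $Y$, the first assertion follows.

On a linear scale, take $z_n=e^{-s/t_n}$. Then (i) follows from \eqref{eq:scale}, and the differences in (ii) and (iii) vanish.

On a distorted scale, put $b_n=b(1/(s\varepsilon_n))$ and $z_n=e^{-1/b_n}$. By \eqref{eq:karamata}, $\varepsilon_nA(z_n)\sim\varepsilon_na(b_n)=1/s$, which gives (i). Slow variation gives $\varepsilon_na(cb_n)\to1/s$ for every $c>0$. Since $a$ is increasing, $k/b_n\to0$ uniformly on $\{h_n(k)\le1/s-\delta\}$, and $k/b_n\to\infty$ uniformly on $\{h_n(k)\ge1/s+\delta\}$. This proves (ii).

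For (iii), let $k=\max_ik_i$. For each $\delta>0$ there is a constant $C$ with $a(Nk)\le(1+\delta)a(k)+C$ for all $k$. Hence
\[
h_n(k)\le h_n(k_1+\dots+k_N)\le(1+\delta)h_n(k)+C\varepsilon_n ,
\]
and the distance in question is at most $\delta+C\varepsilon_n$.
\end{proof}

\end{document}
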